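\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dI}{d^{\rm I}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the averaging principle for slow-fast
systems of rough differential equations%
\footnote{2020 \textit{Mathematics Subject Classification}.
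Primary 60L90; Secondary 70K65, 60H10.}
\footnote{\textit{Key words and phrases}.
Averaging, slow-fast system, rough path, contraction principle.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Inahama's strong averaging principle for
rough differential equations. A general random rough path drives the
slow component, and an independent Brownian rough path drives the fast
one. The integrated drift of the averaged equation is the fixed point
of a contraction on Lipschitz paths. One covariance estimate shows that
the integrated drift of the slow component is almost a fixed point.
The proof needs no time grid and no new estimate for controlled paths.
It also removes the polynomial growth condition on the fast drift.
\end{abstract}

\section{Introduction}

In its classical form, the averaging principle of Khas'minski\u{\i}
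\cite{khas} concerns a pair of stochastic differential equations (SDEs)
such as
\[
dX^\ve_t=f(X^\ve_t,Y^\ve_t)dt+\sigma(X^\ve_t)db_t,\qquad
dY^\ve_t=\ve^{-1}g(X^\ve_t,Y^\ve_t)dt+\ve^{-1/2}h(X^\ve_t,Y^\ve_t)dw_t,
\]
where $b$ and $w$ are independent Brownian motions (BMs). Suppose that
the second equation is ergodic, with invariant measure $\mu^x$, when
$X^\ve$ is held at a point $x$. Then, as $\ve\searrow0$, the slow
component $X^\ve$ approaches the solution of the first equation with
$f$ replaced by $\bar f(x)=\int f(x,y)\mu^x(dy)$. We refer to \cite{fw}
for the classical theory and to \cite{lrsx} for locally Lipschitz
coefficients.

The principle survives when $b$ is not a semimartingale. Fractional BM
with Hurst parameter $H>1/2$ was treated in \cite{hl,pix1}, and the
range $1/3<H\le1/2$ in \cite{pix2} by means of rough paths (RPs).
Inahama \cite{ina} then allowed a general random RP and a superlinear
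fast drift, and obtained $L^p$-convergence in H\"older norm. His proof
develops controlled path (CP) estimates for rough differential
equations (RDEs) with drift and combines them with Khas'minski\u{\i}'s
time discretization. That discretization is also the method of the
later works on RPs of level three \cite{ina3}, on Young--rough systems
\cite{xu}, and on rough SDEs with Lipschitz coefficients and a linear
rough term \cite{llpx}.

Our aim is a simpler proof of the main theorem of \cite{ina}. It rests
on three observations.
\begin{enumerate}
\item[(1)] Let $\Phi(A)$ be the solution of $dX=dA+\sigma(X)dB$, where
$B$ is the slow driver and $A$ is a Lipschitz path. The map
$\Gamma(A)=\int_0^\cdot\bar f(\Phi(A)_s)ds$ is a contraction, by the
textbook theory of RDEs \emph{without} drift. Its fixed point gives the
averaged solution. So it suffices to show that
$A^\ve=\int_0^\cdot f(X^\ve_s,Y^\ve_s)ds$ is almost a fixed point.
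\item[(2)] We may condition on an event $\{\tn{B}_\beta\le R\}$, which
is independent of $w$. The H\"older norm of $X^\ve$ then has a
deterministic bound.
\item[(3)] The error $M^\ve=A^\ve-\Gamma(A^\ve)$ is Lipschitz uniformly
in $\ve$, so it is enough to show that $\E[|M^\ve_t|^2]$ is small. This
holds because the derivative of $M^\ve$ is almost centred given the
past up to a slightly earlier time.
\end{enumerate}

Section 2 states the theorem and compares the two proofs. Section 3 is
deterministic and carries out (1). Section 4 constructs the slow-fast
system and carries out (2). Section 5 contains (3) and concludes. The
two appendices, which do not depend on Sections 3--5, prove what we
need about the fast equation. No result of \cite{ina} is used. Besides
standard It\^o calculus and Young integration, we quote only Theorem
\ref{thm.lyons} and Kolmogorov's criterion for RPs.

We end this section with notation. The time horizon $T>0$ is fixed,
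$\cV$ and $\cW$ are Euclidean spaces, and matrices carry the
Hilbert--Schmidt norm.
\begin{itemize}
\item The increments of a path $\varphi$ are
$\varphi^1_{s,t}=\varphi_t-\varphi_s$.
\item For a function $\eta$ of two times we put
$\|\eta\|_{\gamma,[a,b]}=\sup_{a\le s<t\le b}|\eta_{s,t}|/(t-s)^\gamma$.
For a path we put
$\|\varphi\|_{\gamma,[a,b]}=\|\varphi^1\|_{\gamma,[a,b]}$. The interval
$[0,T]$ is omitted, and $\|\cdot\|_\infty$ is the sup-norm.
\item $C^3_b$ is the class of $C^3$-maps that are bounded together with
their derivatives up to order three. $\Lip(\varphi)$ is the Lipschitz
constant of $\varphi$.
\item $\dI w$ denotes It\^o integration. Constants $C$ may change at
each occurrence.
\end{itemize}

\section{Assumptions and main result}

Fix $(x_0,y_0)\in\R^m\times\R^n$. For $0<\ve\le1$ we consider the system
\begin{equation}\label{eq.SF}
\left\{
\begin{aligned}
X^\ve_t&=x_0+\int_0^tf(X^\ve_s,Y^\ve_s)ds+\int_0^t\sigma(X^\ve_s)dB_s,\\
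Y^\ve_t&=y_0+\ve^{-1}\int_0^tg(X^\ve_s,Y^\ve_s)ds
+\ve^{-1/2}\int_0^th(X^\ve_s,Y^\ve_s)dW_s
\end{aligned}
\right.
\end{equation}
on $[0,T]$. It is a single RDE driven by a RP over $\R^{d+e}$; see
Section 4. Throughout, $g\colon\R^{m+n}\to\R^n$ is locally Lipschitz and
$h\colon\R^{m+n}\to L(\R^e,\R^n)$ is $C^3$. The remaining conditions
keep the labels they have in \cite{ina}. In them $\gamma_1,\gamma_2,C>0$
and $\eta_2,\eta_3\ge0$ are constants, and the inequalities hold for all
values of the variables.

\medskip\noindent
{\bf (H1)} $\sigma\colon\R^m\to L(\R^d,\R^m)$ belongs to $C^3_b$.

\smallskip\noindent
{\bf (H2)} $f\colon\R^{m+n}\to\R^m$ satisfies $\|f\|_\infty+\Lip(f)<\infty$.

\smallskip\noindent
{\bf (H3)} $\Lip(h)<\infty$.

\smallskip\noindent
${\bf (H5)}_r$
$|g(x,y)-g(x',y)|\le C|x-x'|(1+|x|^{\eta_2}+|x'|^{\eta_2}+|y|^r)$.

\smallskip\noindent
${\bf (H6)}_q$
$2\la y,g(x,y)\ra+(q-1)|h(x,y)|^2\le-\gamma_1|y|^2+C(1+|x|^{\eta_3})$.

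\smallskip\noindent
{\bf (H7)}
$2\la y-y',g(x,y)-g(x,y')\ra+|h(x,y)-h(x,y')|^2\le-\gamma_2|y-y'|^2$.

\medskip
The noises live on a filtered probability space
$(\Omega,\cF,\PP;\{\cF_t\})$ with the usual conditions. We are given an
$e$-dimensional $\{\cF_t\}$-BM $w$, with It\^o lift $W$, and an adapted
random RP $B=(B^1,B^2)$ over $\R^d$ that is independent of $w$. We do
not require $B$ to be geometric. For some $\alpha_0\in(1/3,1/2]$ it
satisfies the following condition, whose notation is recalled in
Section 3.

\medskip\noindent
{\bf (A)} For all $\alpha\in(1/3,\alpha_0)$ and $p\in[1,\infty)$, $B$ is
an $\Omega_\alpha(\R^d)$-valued random variable and
$\E[\tn{B}_\alpha^p]<\infty$.

\medskip
The frozen SDE with parameter $x$ is
\begin{equation}\label{eq.frozen}
dY^{x,y}_t=g(x,Y^{x,y}_t)dt+h(x,Y^{x,y}_t)\dI w_t,\qquad Y^{x,y}_0=y.
\end{equation}
By Lemma \ref{lem.frozen}, its semigroup $(P^x_t)_{t\ge0}$ has exactly
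one invariant probability measure $\mu^x$. With
$\bar f(x)=\int f(x,y)\mu^x(dy)$, the averaged RDE is
\begin{equation}\label{eq.av}
\bar X_t=x_0+\int_0^t\bar f(\bar X_s)ds+\int_0^t\sigma(\bar X_s)dB_s .
\end{equation}

\begin{theorem}\label{thm.main}
Let $q\ge2$ and $0\le 2r\le q$. Suppose that {\bf (A)},
{\bf (H1)}--{\bf (H3)}, ${\bf (H5)}_r$, ${\bf (H6)}_q$ and {\bf (H7)}
hold. Then \eqref{eq.SF} and \eqref{eq.av} almost surely have unique
solutions on $[0,T]$, and
\[
\lim_{\ve\searrow0}\E\bigl[\|X^\ve-\bar X\|_\beta^p\bigr]=0
\qquad\text{for all $p\in[1,\infty)$ and $\beta\in(1/3,\alpha_0)$.}
\]
\end{theorem}

\begin{remark}
(1) This contains \cite[Theorem 2.1]{ina}, which assumes in addition that
$q>2r$ and that $g$ has polynomial growth (condition {\bf (H4)} there).

\noindent
(2) The proofs differ in the following ways.
\begin{itemize}
\item Lemma \ref{lem.Phi} and Proposition \ref{prop.contr} replace the
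CP estimates in \cite[Propositions 3.3 and 3.5--3.7]{ina}.
\item Proposition \ref{prop.SF} replaces the blockwise variance
computations and the moment bounds of all orders in
\cite[Propositions 4.7--4.8]{ina}.
\item Section 5 has no auxiliary process on a time grid, and no mesh
has to be tuned to $\ve$. One second moment replaces the four
H\"older-norm estimates of \cite[Lemmas 5.3--5.4]{ina}.
\item The facts about \eqref{eq.frozen} that \cite{ina} takes from
\cite{lrsx} are proved here, from the same lemma that controls $Y^\ve$.
\end{itemize}

\noindent
(3) The individual tools are known. Bounding the distance between two
solutions by a residual is the strategy of \cite[Section 2]{hl} and of
\cite{ina}, and freezing the slow variable for a short time is the idea
of \cite{khas}. We also use the Young pairing of \cite[Section 9.4]{fv},
Bielecki's exponentially weighted norm \cite{bie}, and the conditioning
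argument behind laws of large numbers for mixingales \cite{mcl,and}.
Joint lifts of a RP and a BM were studied in \cite{dor}. Our
identification of the fast equation is a variant of
\cite[Section 5.1]{fh}. The estimates in the appendices are of a
standard type; compare \cite[Subsection 3.3]{lrsx}.
\end{remark}

\begin{example}
Let $m=n=e=1$, $h\equiv1$ and $g(x,y)=x-\sinh y$. Then ${\bf (H5)}_0$,
${\bf (H6)}_2$ and {\bf (H7)} hold. So Theorem \ref{thm.main} covers
this fast equation, although $g$ grows exponentially.
\end{example}

\section{Controlled paths and equations with drift}

In this section nothing is random, and $\beta\in(1/3,1/2)$ is fixed.

\subsection{Rough paths and controlled paths}

The space $\Omega_\beta(\cV)$ consists of the continuous maps
$B=(B^1,B^2)$ from $\{0\le s\le t\le T\}$ to $\cV\oplus\cV^{\otimes2}$
for which $\tn{B}_\beta:=\|B^1\|_\beta+\|B^2\|_{2\beta}^{1/2}$ is finite
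and Chen's relation holds:
\[
B^1_{s,t}=B^1_{s,u}+B^1_{u,t},\qquad
B^2_{s,t}=B^2_{s,u}+B^2_{u,t}+B^1_{s,u}\otimes B^1_{u,t}
\qquad(s\le u\le t).
\]
Its metric is
$d_\beta(B,\tilde B)=\sum_{i=1}^2\|B^i-\tilde B^i\|_{i\beta}$. A pair
$(X,X^\dagger)$ of $\beta$-H\"older paths is a CP with respect to $B$ if
$X^1_{s,t}-X^\dagger_sB^1_{s,t}=O((t-s)^{2\beta})$.

Let $\sigma\colon\cW\to L(\cV,\cW)$ be $C^3$, and let $A$ be a Lipschitz
path in $\cW$ with $A_0=0$. We say that $X$ solves
\begin{equation}\label{eq.forced}
X_t=x_0+A_t+\int_0^t\sigma(X_s)dB_s
\end{equation}
if $(X,\sigma(X))$ is a CP and \eqref{eq.forced} holds. The integral is
the limit of the Riemann sums with summand
\begin{equation}\label{eq.summand}
\sigma(X_s)B^1_{s,t}+(\nabla\sigma\cdot\sigma)(X_s)B^2_{s,t},
\qquad
(\nabla\sigma\cdot\sigma)(x)(v\otimes v')
:=\nabla\sigma(x)\la\sigma(x)v\ra v'.
\end{equation}
An RDE with drift $b$ is the case $A=\int_0^\cdot b(X_s)ds$. We quote the
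basic theorem for $A=0$ from \cite[Sections 8.4--8.6]{fh}.

\begin{theorem}\label{thm.lyons}
Let $V\colon\cW\to L(\cV,\cW)$ be $C^3_b$ and let $x_0\in\cW$. For each
$\Theta\in\Omega_\beta(\cV)$, the equation
$X_t=x_0+\int_0^tV(X_s)d\Theta_s$ has a unique solution $X^\Theta$ on
$[0,T]$, and $\|X^\Theta\|_\beta\le C(1+\tn{\Theta}_\beta)^{1/\beta}$.
If $\tn{\Theta}_\beta,\tn{\tilde\Theta}_\beta\le R$, then
$\|X^\Theta-X^{\tilde\Theta}\|_\beta\le C_R\,d_\beta(\Theta,\tilde\Theta)$.
Here $C$ depends on $\beta,T,V$, and $C_R$ also depends on $R$.
\end{theorem}

\subsection{Rough differential equations: prescribed drift path}

Let $\sigma$ be $C^3_b$. Fix $K\ge0$, and let $\cA_K$ be the set of paths
$A\colon[0,T]\to\cW$ with $A_0=0$ and $\|A\|_1\le K$. In the rest of this
section, constants do not depend on $B$ or on the choice of paths in
$\cA_K$. A constant $C_R$ is valid whenever $\tn{B}_\beta\le R$.

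\begin{lemma}\label{lem.Phi}
For $B\in\Omega_\beta(\cV)$ and $A\in\cA_K$, equation \eqref{eq.forced}
has a unique solution $\Phi(A)$. It satisfies
\begin{align}
\|\Phi(A)\|_\beta&\le C(1+\tn{B}_\beta)^{1/\beta},\label{eq.apriori}\\
\|\Phi(A)-\Phi(\tilde A)\|_{\beta,[0,t]}
&\le C_R\|A-\tilde A\|_{2\beta,[0,t]},
\qquad \tilde A\in\cA_K,\ 0<t\le T.\label{eq.lip}
\end{align}
\end{lemma}

\begin{proof}
Define a RP $\Theta=\Theta(B,A)$ over $\cV\oplus\cW$ by
$\Theta^1=(B^1,A^1)$ and
\[
\Theta^2_{s,t}=
\begin{pmatrix}
B^2_{s,t}&\int_s^tB^1_{s,u}\otimes dA_u\\[2pt]
\int_s^tA^1_{s,u}\otimes d_uB^1_{0,u}&\int_s^tA^1_{s,u}\otimes dA_u
\end{pmatrix}.
\]
Young's inequality states that
$|\int_s^t\varphi^1_{s,u}\otimes d\psi_u|\le
C\|\varphi\|_\gamma\|\psi\|_{\gamma'}(t-s)^{\gamma+\gamma'}$ when
$\gamma+\gamma'>1$. We use it with $\{\gamma,\gamma'\}=\{\beta,2\beta\}$.
It shows that the three new blocks are $O((t-s)^{3\beta})$ and that
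$\tn{\Theta}_\beta\le C(1+\tn{B}_\beta)$. By bilinearity it also gives,
for $\tn{B}_\beta,\tn{\tilde B}_\beta\le R$,
\begin{equation}\label{eq.pair}
d_\beta\bigl(\Theta(B,A),\Theta(\tilde B,\tilde A)\bigr)
\le C_R\{d_\beta(B,\tilde B)+\|A-\tilde A\|_{2\beta}\}.
\end{equation}

Put $V=(\sigma,{\rm Id})$. Since $A$ is $2\beta$-H\"older, $(X,V(X))$ is
a CP with respect to $\Theta$ exactly when $(X,\sigma(X))$ is one with
respect to $B$. The summand of $\int V(X)d\Theta$ equals
\eqref{eq.summand} plus $A^1_{s,t}+O((t-s)^{3\beta})$, and $3\beta>1$.
Hence \eqref{eq.forced} is equivalent to $X=x_0+\int V(X)d\Theta$.
Theorem \ref{thm.lyons} now gives existence, uniqueness,
\eqref{eq.apriori}, and \eqref{eq.lip} for $t=T$. By uniqueness on
$[0,t]$, the restriction of $\Phi(A)$ to $[0,t]$ depends only on those
of $A$ and $B$. So \eqref{eq.lip} for general $t$ follows from the case
$t=T$, applied to $A_{\cdot\wedge t}$ and $\tilde A_{\cdot\wedge t}$.
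\end{proof}

\subsection{Rough differential equations: bounded and locally Lipschitz drift}

\begin{proposition}\label{prop.contr}
Let $b\colon\cW\to\cW$ be locally Lipschitz with $\|b\|_\infty\le K$.
Then
\begin{equation}\label{eq.drift}
\bar X_t=x_0+\int_0^tb(\bar X_s)ds+\int_0^t\sigma(\bar X_s)dB_s
\end{equation}
has a unique solution, and $\bar X=\Phi(\bar A)$ for some
$\bar A\in\cA_K$. Moreover, for every $A\in\cA_K$,
\begin{equation}\label{eq.residual}
\|\Phi(A)-\bar X\|_\beta\le C_R\|M\|_\infty^{1-2\beta},
\qquad\text{where}\quad M_t:=A_t-\int_0^tb(\Phi(A)_s)ds.
\end{equation}
\end{proposition}

\begin{proof}
Define $\Gamma\colon\cA_K\to\cA_K$ by
$\Gamma(A)=\int_0^\cdot b(\Phi(A)_s)ds$. The solutions of
\eqref{eq.drift} are precisely the paths $\Phi(\bar A)$ with
$\Gamma(\bar A)=\bar A$. For $\kappa>0$, equip $\cA_K$ with the metric
\[
\rho(A,\tilde A)=\sup_{0<t\le T}e^{-\kappa t}\|A-\tilde A\|_{2\beta,[0,t]}.
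\]
It is equivalent to $\|A-\tilde A\|_{2\beta}$, hence complete. By
\eqref{eq.apriori}, all the paths $\Phi(A)$ stay in one ball, on which
$b$ is Lipschitz. So \eqref{eq.lip} gives
$|b(\Phi(A)_u)-b(\Phi(\tilde A)_u)|\le C_Re^{\kappa u}\rho(A,\tilde A)$,
with $C_R$ independent of $\kappa$. For $s<s'\le t$ we have
\[
\int_s^{s'}e^{\kappa u}du\le e^{\kappa t}\min\{s'-s,\kappa^{-1}\}
\le e^{\kappa t}(s'-s)^{2\beta}\kappa^{2\beta-1}.
\]
Therefore
$\rho(\Gamma(A),\Gamma(\tilde A))\le C_R\kappa^{2\beta-1}\rho(A,\tilde A)$.
Choose $\kappa=\kappa(R)$ so large that this factor is at most $1/2$.
Then $\Gamma$ has a unique fixed point $\bar A$, and every $A\in\cA_K$
satisfies
\[
\rho(A,\bar A)\le2\rho(A,\Gamma(A))\le2\|M\|_{2\beta}
\le2(2K)^{2\beta}(2\|M\|_\infty)^{1-2\beta}.
\]
The last step uses $|M^1_{s,t}|\le\min\{2K(t-s),2\|M\|_\infty\}$. Now
\eqref{eq.lip} gives \eqref{eq.residual}.
\end{proof}

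\begin{remark}\label{rem.meas}
We have $\bar X=\lim_{k}\Phi(\Gamma^k(0))$, and each term is continuous
in $B$ by \eqref{eq.pair} and Theorem \ref{thm.lyons}. Applying this on
$[0,t]$, we see that $\bar X_t$ is a Borel function of the restriction
of $B$ to $[0,t]$.
\end{remark}

\section{Slow-fast system of rough differential equations}

From now on the hypotheses of Theorem \ref{thm.main} are in force. We fix
$\beta\in(1/3,\alpha_0)$ and $K=\|f\|_\infty$, and $\Phi$ is the map of
Lemma \ref{lem.Phi} for the data $\sigma,B,x_0$ of Section 2. The
superscript $\ve$ is dropped from $X^\ve$ and $Y^\ve$.

\subsection{Deterministic aspects}

Let $\Xi\in\Omega_\beta(\R^{d+e})$. We write it, and the coefficients, in
block form:
\[
\Xi^1=(B^1,W^1),\quad
\Xi^2=\begin{pmatrix}B^2&I[B,W]\\ I[W,B]&W^2\end{pmatrix},\quad
F_\ve=\begin{pmatrix}f\\ \ve^{-1}g\end{pmatrix},\quad
\Sigma_\ve=\begin{pmatrix}\sigma&0\\0&\ve^{-1/2}h\end{pmatrix}.
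\]
As in \cite{ina}, the system \eqref{eq.SF} means the following RDE for
$Z=(X,Y)$:
\begin{equation}\label{eq.Z}
Z_t=(x_0,y_0)+\int_0^tF_\ve(Z_s)ds+\int_0^t\Sigma_\ve(Z_s)d\Xi_s.
\end{equation}
For an integer $N>|(x_0,y_0)|$, multiply $F_\ve$ and $\Sigma_\ve$ by a
smooth compactly supported function that equals $1$ on $\{|z|\le N+1\}$.
By Proposition \ref{prop.contr}, the modified equation has a unique
solution $Z^N$. Put $\tau_N=T\wedge\inf\{t:|Z^N_t|\ge N\}$. By
uniqueness, the restrictions of $Z^N$ to $[0,\tau_N]$ are consistent and
define the unique maximal solution $Z$ of \eqref{eq.Z}. This solution is
global if $\tau_N=T$ for some $N$.

Let $J$ be the second column of $\Xi^2$, which takes values in
$\R^{d+e}\otimes\R^e$. The slow component of the summand of the rough
integral in \eqref{eq.Z} is \eqref{eq.summand}. Its fast component is
$\ve^{-1/2}$ times
\begin{equation}\label{eq.fastsum}
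H_sW^1_{s,t}+H^\dagger_sJ_{s,t},\qquad\text{where}\quad
H=h(Z),\quad H^\dagger=\nabla h(Z)\Sigma_\ve(Z).
\end{equation}
The slow component of the CP condition for $(Z,\Sigma_\ve(Z))$ says that
$(X,\sigma(X))$ is a CP with respect to $B$. Consequently,
\begin{equation}\label{eq.XPhi}
X=\Phi(A)\ \text{ on }[0,\tau_N],\qquad\text{where}\quad
A=\int_0^{\cdot\wedge\tau_N}f(Z_s)ds\in\cA_K.
\end{equation}

\subsection{Probabilistic aspects}

The random driver is the one of \cite{ina}. It consists of the given $B$
and of
\[
W^1_{s,t}=w_t-w_s,\qquad
J_{s,t}=\int_s^t\Xi^1_{s,u}\otimes\dI w_u,\qquad
I[W,B]_{s,t}=W^1_{s,t}\otimes B^1_{s,t}-I[B,W]_{s,t}^\top.
\]
We take the continuous version
$J_{s,t}=J_{0,t}-J_{0,s}-\Xi^1_{0,s}\otimes W^1_{s,t}$, for which Chen's
relation is immediate. Let $\alpha\in(\beta,\alpha_0)$. By {\bf (A)} and
Burkholder's inequality,
$\|\Xi^i_{s,t}\|_{L^p}\le C_p(t-s)^{i\alpha}$ for $i=1,2$ and all
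$p<\infty$. Kolmogorov's criterion \cite[Theorem 3.1]{fh} states that
these bounds and Chen's relation imply $\Xi\in\Omega_{\alpha'}(\R^{d+e})$
a.s.\ for all $\alpha'\in(1/3,\alpha)$. In particular, $\Xi$ takes values
in a $\sigma$-compact subset of $\Omega_\beta(\R^{d+e})$.

Let $\{\cG_t\}$ be the usual augmentation of the filtration generated at
time $t$ by the whole of $B$ and by $(w_u)_{u\le t}$. By independence,
$w$ is a $\{\cG_t\}$-BM. For $R$ large, the event
\[
S_R=\{\tn{B}_\beta\le R\}\in\cG_0
\]
has positive probability. Write $\PP_R=\PP(\,\cdot\,|S_R)$ and let $\E_R$
be its expectation. Under $\PP_R$, $w$ is still a $\{\cG_t\}$-BM. It\^o
integrals of continuous adapted processes are limits in probability of
left-point sums, so neither the new filtration nor the new measure
changes $\Xi$. By Remark \ref{rem.meas}, each $Z^N$ is $\{\cG_t\}$-adapted
and each $\tau_N$ is a stopping time.

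\begin{proposition}\label{prop.SF}
Almost surely, \eqref{eq.Z} has a global solution, $X=\Phi(A^\ve)$ with
$A^\ve=\int_0^\cdot f(X_s,Y_s)ds$, and
\begin{equation}\label{eq.ito}
Y_t=y_0+\ve^{-1}\int_0^tg(X_s,Y_s)ds+\ve^{-1/2}\int_0^th(X_s,Y_s)\dI w_s.
\end{equation}
Moreover, there is a constant $C_R$, independent of $\ve$, such that
\begin{equation}\label{eq.bounds}
\|X\|_\infty+\|X\|_\beta\le C_R\quad\text{$\PP_R$-a.s.},\qquad
\sup_{t\le T}\E_R[|Y_t|^q]\le C_R.
\end{equation}
\end{proposition}

\begin{proof}
Since $\PP(S_R)\to1$ as $R\to\infty$, it suffices to work under $\PP_R$.
Fix $N$, and stop $H$ and $H^\dagger$ at $\tau_N$. Given a deterministic
partition of $[0,T]$, let $[u]$ be its last point not exceeding $u$. The
sum of \eqref{eq.fastsum} over the induced partition of
$[0,t\wedge\tau_N]$ is the single It\^o integral
\[
\int_0^{t\wedge\tau_N}
\bigl(H_{[u]}+H^\dagger_{[u]}\Xi^1_{[u],u}\bigr)\dI w_u.
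\]
As the mesh tends to zero, the integrand converges to $H_u$ uniformly in
$u$, almost surely. So the integral converges in probability to
$\int_0^{t\wedge\tau_N}H_u\dI w_u$. This proves \eqref{eq.ito} on
$[0,\tau_N]$.

By \eqref{eq.XPhi} and \eqref{eq.apriori}, the first bound in
\eqref{eq.bounds} holds on $[0,\tau_N]$, uniformly in $N$ and $\ve$.
Lemma \ref{lem.ito}\,(i), with $\xi=X_{\cdot\wedge\tau_N}$, then bounds
$\E_R[|Y_{\tau_N}|^q]$ uniformly in $N$ for fixed $\ve$. On
$\{\tau_N<T\}$ we have $|Y_{\tau_N}|\ge N-C_R$. Hence
$\PP_R(\tau_N<T)\to0$, and the solution is global. The second bound in
\eqref{eq.bounds} is \eqref{eq.moment} with $\xi=X$.
\end{proof}

\section{Proof of main result}

By Lemma \ref{lem.frozen}, $\bar f$ is locally Lipschitz and
$\|\bar f\|_\infty\le K$. So Proposition \ref{prop.contr} applies with
$b=\bar f$, and \eqref{eq.av} has a unique solution $\bar X$. The
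residual of $A^\ve$ in \eqref{eq.residual} is
\[
M^\ve_t=\int_0^t\Delta_udu,\qquad\text{where}\quad
\Delta_u=f(X_u,Y_u)-\bar f(X_u),\quad|\Delta_u|\le2K.
\]
In the next two lemmas $R$ is fixed, and $C$ may depend on $R$ but not on
$\ve$, $\delta$ or $t$. We use the appendices with a ball $D$ that
contains $X$ under $\PP_R$, and with the constant $\lambda>0$ defined
there.

\begin{lemma}\label{lem.cond}
For $0<\delta\le t\le T$,
\[
\E_R\bigl[\,|\E_R[\Delta_t\mid\cG_{t-\delta}]|\,\bigr]
\le C\bigl(\delta^\beta+e^{-\lambda\delta/(2\ve)}\bigr).
\]
\end{lemma}

\begin{proof}
Put $s=t-\delta$. Let $\hat Y$ solve \eqref{eq.fast} on $[s,t]$ with
$\xi\equiv X_s$ and $\hat Y_s=Y_s$, and put
$\hat\Delta=f(X_s,\hat Y_t)-\bar f(X_s)$. By \eqref{eq.bounds} we have
$|X_u-X_s|\le C\delta^\beta$ on $[s,t]$ and $\E_R[|Y_s|^q]\le C$. So Lemma
\ref{lem.ito}\,(ii) gives $\E_R[|Y_t-\hat Y_t|^2]\le C\delta^{2\beta}$.
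Since $f$ is Lipschitz and $\bar f$ is Lipschitz on $D$, it follows that
$\E_R[|\Delta_t-\hat\Delta|]\le C\delta^\beta$.

The process $v\mapsto\hat Y_{s+\ve v}$ solves \eqref{eq.frozen} with the
$\cG_s$-measurable data $(x,y)=(X_s,Y_s)$. Its driving BM
$\ve^{-1/2}(w_{s+\ve v}-w_s)$ is independent of $\cG_s$. By the Markov
property and \eqref{eq.mix},
\[
|\E_R[\hat\Delta\mid\cG_s]|
=\bigl|P^x_{\delta/\ve}f(x,\cdot)(y)-\bar f(x)\bigr|_{(x,y)=(X_s,Y_s)}
\le Ce^{-\lambda\delta/(2\ve)}(1+|Y_s|).
\]
Take expectations and add the two estimates.
\end{proof}

\begin{lemma}\label{lem.M}
We have $\lim_{\ve\searrow0}\E_R[\|M^\ve\|_\infty^2]=0$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1$. We start from the identity
\begin{equation}\label{eq.square}
|M^\ve_t|^2=2\int_0^t\la M^\ve_u,\Delta_u\ra du.
\end{equation}
For $u<\delta$ the integrand is at most $4K^2\delta$. For $u\ge\delta$,
replacing $M^\ve_u$ by the $\cG_{u-\delta}$-measurable variable
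$M^\ve_{u-\delta}$ changes the integrand by at most $4K^2\delta$. As
$|M^\ve_{u-\delta}|\le2KT$, we get
\[
\E_R[\la M^\ve_u,\Delta_u\ra]\le4K^2\delta
+2KT\,\E_R\bigl[\,|\E_R[\Delta_u\mid\cG_{u-\delta}]|\,\bigr].
\]
By Lemma \ref{lem.cond},
$\sup_t\E_R[|M^\ve_t|^2]\le C(\delta^\beta+e^{-\lambda\delta/(2\ve)})$.
Letting first $\ve\searrow0$ and then $\delta\searrow0$, we see that the
left side tends to zero with $\ve$. Finally, \eqref{eq.square} also gives
$\|M^\ve\|_\infty^2\le4K\int_0^T|M^\ve_u|du$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Existence and uniqueness were shown above. Both $X^\ve$ and $\bar X$ are
images under $\Phi$ of paths in $\cA_K$. So \eqref{eq.apriori} gives
\[
\|X^\ve-\bar X\|_\beta\le C(1+\tn{B}_\beta)^{1/\beta},
\]
with $C$ independent of $\ve$ and $R$. On $S_R$ the left side is thus
bounded. By \eqref{eq.residual} and Lemma \ref{lem.M}, it tends to zero
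in $\PP_R$-probability, and hence in $L^p(\PP_R)$. Therefore
\[
\limsup_{\ve\searrow0}\E\bigl[\|X^\ve-\bar X\|_\beta^p\bigr]
\le C^p\,\E\bigl[(1+\tn{B}_\beta)^{p/\beta}\,;\,\tn{B}_\beta>R\bigr].
\]
By {\bf (A)}, the right side tends to zero as $R\to\infty$.
\end{proof}

\appendix

\section{Two consequences of It\^o's formula}

Let $w$ be a BM on any filtered probability space, and let $D\subset\R^m$
be a closed ball. For a continuous adapted process $\xi$ with values in
$D$, consider
\begin{equation}\label{eq.fast}
dY_t=\ve^{-1}g(\xi_t,Y_t)dt+\ve^{-1/2}h(\xi_t,Y_t)\dI w_t,
\qquad\E[|Y_0|^q]<\infty.
\end{equation}
The initial time is called $0$ only for convenience. The coefficients are
locally Lipschitz, so there is a unique solution up to explosion. Put
$\lambda=(\gamma_1\wedge\gamma_2)/2$. In both appendices, $C$ depends
only on $D$, $q$, $r$ and the coefficients.

\begin{lemma}\label{lem.ito}
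{\rm (i)} If $Y$ solves \eqref{eq.fast} on $[0,\tau]$ for a stopping time
$\tau\le t$, then
$\E[e^{\lambda\tau/\ve}|Y_\tau|^q]\le\E[|Y_0|^q]+Ce^{\lambda t/\ve}$.
In particular, there is no explosion, and
\begin{equation}\label{eq.moment}
\E[|Y_t|^q]\le\E[|Y_0|^q]+C.
\end{equation}
{\rm (ii)} Let $Y$ and $Y'$ solve \eqref{eq.fast} with parameters $\xi$
and $\xi'$. If $|\xi-\xi'|\le\eta$ for a constant $\eta$, then
\[
\E[|Y_t-Y'_t|^2]\le e^{-\lambda t/\ve}\E[|Y_0-Y'_0|^2]
+C\eta^2(1+\E[|Y_0|^q]).
\]
\end{lemma}

\begin{proof}
Let $U\ge0$ be an It\^o process on $[0,\tau]$ with $\E[U_0]<\infty$.
Suppose that its drift is at most $\ve^{-1}(-\lambda U_s+a_s)$, where
$a\ge0$. Apply It\^o's formula to $e^{\lambda s/\ve}U_s$, localize the
martingale part, and use Fatou's lemma. This gives
\begin{equation}\label{eq.lyap}
\E[e^{\lambda\tau/\ve}U_\tau]
\le\E[U_0]+\lambda^{-1}e^{\lambda t/\ve}\sup_{s\le t}\E[a_s].
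\end{equation}

(i) Take $U=|Y|^q$. The Hessian of $|y|^q$ is at most
$q(q-1)|y|^{q-2}{\rm Id}$. So, at $(\xi_s,Y_s)=(x,y)$, the drift of $U$
times $\ve$ is at most
\[
\tfrac q2|y|^{q-2}\{2\la y,g(x,y)\ra+(q-1)|h(x,y)|^2\}
\le\tfrac q2|y|^{q-2}(-\gamma_1|y|^2+C)\le-\lambda|y|^q+C,
\]
by ${\bf (H6)}_q$. Thus \eqref{eq.lyap} holds with $a=C$. Taking for
$\tau$ the minimum of $t$ and the exit time from a large ball rules out
explosion. Taking $\tau=t$ then gives \eqref{eq.moment}.

(ii) Take $U=|Y-Y'|^2$ and write $z=y-y'$. Insert $g(x',y)$ and $h(x',y)$
and use {\bf (H7)}, ${\bf (H5)}_r$ and {\bf (H3)}. For $x,x'\in D$ with
$|x-x'|\le\eta$ we obtain
\begin{align*}
&2\la z,g(x,y)-g(x',y')\ra+|h(x,y)-h(x',y')|^2\\
&\qquad\le-\gamma_2|z|^2+C\eta|z|(1+|y|^r)+C\eta^2
\le-\lambda|z|^2+C\eta^2(1+|y|^q),
\end{align*}
because $2r\le q$. Apply \eqref{eq.lyap} with $\tau=t$ and
$a_s=C\eta^2(1+|Y_s|^q)$, and then use \eqref{eq.moment}.
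\end{proof}

\section{Frozen SDE}

Equation \eqref{eq.frozen} is \eqref{eq.fast} on $[0,\infty)$ with
$\ve=1$ and $\xi\equiv x$. It therefore has a unique global strong
solution, which is a Markov process with semigroup
$P^x_t\varphi(y)=\E[\varphi(Y^{x,y}_t)]$.

\begin{lemma}\label{lem.frozen}
For each $x$, $(P^x_t)$ has a unique invariant probability measure
$\mu^x$. The map $\bar f$ is bounded by $\|f\|_\infty$ and is Lipschitz
on every ball $D$. Moreover,
\begin{equation}\label{eq.mix}
|P^x_tf(x,\cdot)(y)-\bar f(x)|\le Ce^{-\lambda t/2}(1+|y|),
\qquad x\in D,\ y\in\R^n,\ t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in D$ and let $\varphi$ be bounded and Lipschitz. Lemma
\ref{lem.ito}\,(ii) with $\eta=0$ gives
$\Lip(P^x_t\varphi)\le e^{-\lambda t/2}\Lip(\varphi)$. Hence, by the
Markov property and \eqref{eq.moment},
\begin{equation}\label{eq.cauchy}
|P^x_{t+s}\varphi(y)-P^x_t\varphi(y)|
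\le\Lip(P^x_t\varphi)\,\E[|Y^{x,y}_s-y|]
\le C\Lip(\varphi)e^{-\lambda t/2}(1+|y|).
\end{equation}
So $P^x_t\varphi(y)$ converges as $t\to\infty$, and the limit does not
depend on $y$. The laws of $Y^{x,y}_t$, $t\ge0$, are tight by
\eqref{eq.moment}. They therefore converge weakly to a probability
measure $\mu^x$ that does not depend on $y$.

Since $P^x_s\varphi$ is bounded and Lipschitz,
$\mu^x(P^x_s\varphi)=\lim_tP^x_{t+s}\varphi(y)=\mu^x(\varphi)$. Thus
$\mu^x$ is invariant. Any invariant probability measure $\nu$ satisfies
$\nu(\varphi)=\nu(P^x_t\varphi)\to\mu^x(\varphi)$, so $\nu=\mu^x$.
Letting $s\to\infty$ in \eqref{eq.cauchy} with $\varphi=f(x,\cdot)$
proves \eqref{eq.mix}.

The bound on $\bar f$ is clear. For $x,x'\in D$, {\bf (H2)} and Lemma
\ref{lem.ito}\,(ii) with $\eta=|x-x'|$ give
$\E[|f(x,Y^{x,0}_t)-f(x',Y^{x',0}_t)|]\le C|x-x'|$. Letting $t\to\infty$
yields $|\bar f(x)-\bar f(x')|\le C|x-x'|$.
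\end{proof}

\end{document}
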